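\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Orb}{{\mathcal O}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Stability and instability of normalized solutions]{Stability and instability of normalized solutions for quasi-linear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

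\begin{abstract}
We prove that a positive standing wave of the equation
$i\partial_t\varphi+\Delta\varphi+\varphi\Delta(|\varphi|^2)+|\varphi|^{p-1}\varphi=0$, $1<p<3+\frac4N$, is orbitally stable if and only if it is a local minimizer of the energy on its $L^2$-sphere. This holds in every dimension and at every positive frequency, and it proves a conjecture of Jeanjean, Luo and Wang. The result is stated for dissipative solutions, which include the regular ones and which we construct globally for all data of finite energy. Outside a discrete set of frequencies, the instability is realized by a classical solution.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the dynamics near the standing waves of
\begin{equation}\label{eq}
i\partial_t\varphi+\Delta\varphi+\varphi\Delta(|\varphi|^2)+|\varphi|^{p-1}\varphi=0,\qquad x\in\R^N,
\end{equation}
a model used for superfluid films and in plasma physics. Here $N\ge1$ and $1<p<p^*$, where $p^*=\frac{3N+2}{N-2}$ if $N\ge3$ and $p^*=\infty$ otherwise. We write $\rho=|\varphi|^2$ and $j=\im(\bar\varphi\nabla\varphi)$ for the density and the current. The energy
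$$J(\varphi):=\frac12\|\nabla\varphi\|_2^2+\frac14\|\nabla\rho\|_2^2-\frac1{p+1}\|\varphi\|_{p+1}^{p+1}$$
is defined on $\X:=\{\varphi\in H^1(\R^N,\C):\nabla\rho\in L^2\}$, which carries the metric
$$d_\X(\varphi,\psi):=\|\varphi-\psi\|_{H^1}+\|\nabla(|\varphi|^2-|\psi|^2)\|_2 .$$
Equation \eqref{eq} reads $i\partial_t\varphi=J'(\varphi)$. Formally it preserves $J$ and the spheres $S(c):=\{\varphi\in\X:\|\varphi\|_2^2=c\}$. The function $e^{i\omega t}u(x)$ is a solution when
\begin{equation}\label{P}
-\Delta u-u\Delta(|u|^2)+\omega u-|u|^{p-1}u=0.\tag{$P_\omega$}
\end{equation}
We set $I_\omega:=J+\frac\omega2\|\cdot\|_2^2$. The linearized operators at a positive solution $u$ are
$$L_-f=-\Delta f+\big(\omega-\Delta(u^2)-u^{p-1}\big)f,\qquad L_+f=L_-f-2u\Delta(uf)-(p-1)u^{p-1}f .$$
The next lemma gathers what we shall use about \eqref{P}.

\begin{lem}\label{known}
\begin{itemize}
\item[(1)] \textup{(\cite[Theorem 1.3]{CJS}, \cite[Theorems 1.1, 1.2, Proposition 3.1]{GRN})} For each $\omega>0$, \eqref{P} has a unique positive solution $u_\omega\in\X$ up to translations. It is smooth, radial and decreasing, and it decays exponentially together with its first two derivatives. Moreover $L_-\ge0$, $\ker L_-=\R u_\omega$, $\ker L_+=\operatorname{span}\{\partial_1u_\omega,\dots,\partial_Nu_\omega\}$, and $L_+$ has exactly one negative eigenvalue, which is simple.
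\item[(2)] \textup{(\cite[Theorems 1.9, 1.12, Lemma 4.6]{CJS})} If $p<3+\frac4N$ and $c$ is large, then $J$ has a positive global minimizer on $S(c)$, which solves \eqref{P} for some $\omega>0$.
\item[(3)] \textup{(\cite[Theorem 1.1]{JLW})} Let $1+\frac4N<p<3+\frac4N$. There is $c_0>0$, smaller than the least mass for which a global minimizer exists, such that $J$ has a local minimizer $v_c$ on $S(c)$ for every $c>c_0$. If $N\le4$ or $p\le\frac{N+2}{N-2}$, there is also a mountain pass solution $w_c\in S(c)$ for every $c>c_0$. Both are Schwarz symmetric and solve \eqref{P} with positive frequencies.
\end{itemize}
\end{lem}

For $N=1$ the spectral statements in (1) follow from Sturm's theory, since $u_\omega'$ has exactly one zero. We set
$$M(\omega):=\|u_\omega\|_2^2,\qquad \Orb_\omega:=\{e^{i\theta}u_\omega(\cdot-y):\theta\in\R,\ y\in\R^N\}.$$

Jeanjean, Luo and Wang \cite{JLW} conjectured that $v_c$ generates an orbitally stable standing wave and $w_c$ an orbitally unstable one. More generally, one expects stability when $M'(\omega)>0$ and instability when $M'(\omega)<0$, see \cite{GRN}. Colin, Jeanjean and Squassina \cite{CJS} proved that the set of global minimizers is stable and that ground states are unstable for $p>3+\frac4N$. Colin and Ohta \cite{CO} obtained instability when the quasi-linear term has a small coefficient, which by scaling corresponds to small frequencies. Recently Wu, Liu and Tang \cite{WLT} showed that $M$ is analytic for $N\ge2$, and they proved the stable half of the conjecture for $p=3$ and $N=3,4$.
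\medskip

The theory of Weinstein \cite{We}, Shatah and Strauss \cite{SS} and Grillakis, Shatah and Strauss \cite{GSS} does not apply to \eqref{eq}, for two reasons. First, it requires an energy of class $C^2$, and its extensions to the case $M'(\omega)=0$ \cite{CP,Ma,Oh} require more, whereas $J$ is not differentiable on $\X$ when $N\ge2$. Secondly, it requires a flow. The local theory of \cite{CJS} needs regular data and a smooth nonlinearity, and it gives no control of the life span. For general $p$, the results of \cite{CJS} assume that solutions exist.

We therefore begin by fixing a class of solutions. For a vector field $\xi$ let $A_\xi\varphi:=\xi\cdot\nabla\varphi+\frac12(\dv\xi)\varphi$ and, summing over repeated indices,
\begin{align}\label{Q}
Q_\xi(\varphi):={}&\int\partial_k\xi_l\Big(\re(\partial_k\bar\varphi\,\partial_l\varphi)+\frac12\partial_k\rho\,\partial_l\rho\Big)+\frac14\int(1+2\rho)\nabla\rho\cdot\nabla\dv\xi\\
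&+\int\Big(\frac14|\nabla\rho|^2-\frac{p-1}{2(p+1)}|\varphi|^{p+1}\Big)\dv\xi .\nonumber
\end{align}
For smooth $\varphi$ and $\xi\in C_c^\infty$, integration by parts gives $Q_\xi(\varphi)=\langle J'(\varphi),A_\xi\varphi\rangle$. The choice $\xi=x$ gives the usual Pohozaev functional on $S(c)$. For $\varphi\in\X$ and $\phi\in C_c^\infty$ we interpret
$$\langle J'(\varphi),\phi\rangle=\re\int\nabla\varphi\cdot\nabla\bar\phi+\nabla\rho\cdot\nabla(\varphi\bar\phi)-|\varphi|^{p-1}\varphi\bar\phi .$$

\begin{defn}\label{def}
Let $p<3+\frac4N$. A function $\varphi\in C([0,T),L^2)$ with values in $\X$ is a \emph{dissipative solution} of \eqref{eq} if the following holds. For all $t$,
$$\|\varphi(t)\|_2=\|\varphi(0)\|_2,\qquad D(t):=J(\varphi(0))-J(\varphi(t))\ge0.$$
For all $\phi,b,\xi\in C_c^\infty(\R^N)$, with values in $\C$, $\R$ and $\R^N$ respectively, the functions differentiated below are Lipschitz, and for a.e. $t$,
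\begin{gather}
\Big|\frac d{dt}\langle i\varphi,\phi\rangle-\langle J'(\varphi),\phi\rangle\Big|\le C_*\|\phi\|_\infty D(t),\label{d1}\\
\frac d{dt}\int b\rho=2\int j\cdot\nabla b,\label{d2}\\
\Big|\frac d{dt}\int\xi\cdot j-2Q_\xi(\varphi)\Big|\le C_*\|\nabla\xi\|_\infty D(t).\label{d3}
\end{gather}
Here $C_*=C_*(N)$ is a large constant, fixed in Section \ref{s3}.
\end{defn}

Regular solutions, such as those of \cite{CJS}, are dissipative with $D=0$. Conversely, a dissipative solution which conserves the energy solves \eqref{eq} in the sense of distributions. Notions of this kind go back to Lions \cite{Li}; see \cite{ELS} for the related Euler--Korteweg system.

\begin{prop}\label{exist}
Assume that $1<p<3+\frac4N$. Every $\varphi_0\in\X$ is the initial value of a dissipative solution on $[0,\infty)$.
\end{prop}

We call $u_\omega$ \emph{orbitally stable} if for each $\eps>0$ there is $\delta>0$ such that every dissipative solution with $d_\X(\varphi(0),\Orb_\omega)<\delta$ satisfies $d_\X(\varphi(t),\Orb_\omega)<\eps$ for all $t$. Our main result characterizes this property.

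\begin{thm}\label{main}
Assume that $N\ge1$ and $1<p<3+\frac4N$. Let $\omega_0>0$, $u=u_{\omega_0}$, $\Orb=\Orb_{\omega_0}$ and $c=M(\omega_0)$. The following are equivalent:
\begin{itemize}
\item[(a)] $u$ is orbitally stable;
\item[(b)] $u$ is a local minimizer of $J$ on $S(c)$;
\item[(c)] $M$ is increasing in a neighborhood of $\omega_0$.
\end{itemize}
More precisely, there is $\eps_0>0$ such that the tube $\T:=\{\varphi\in\X:\dist_{L^2}(\varphi,\Orb)<\eps_0\}$ has the following properties.

i) Suppose that (c) holds. Then $J>J(u)$ on $(S(c)\cap\T)\setminus\Orb$. For each $\eps>0$ there is $\delta>0$ such that any $L^2$-continuous curve in $\X$ which meets $\T$, and along which $J\le J(u)+\delta$ and $\big|\|\cdot\|_2^2-c\big|\le\delta$, lies in $\{d_\X(\cdot,\Orb)<\eps\}$.

ii) Suppose that (c) fails. Then
\begin{itemize}
\item[(1)] there are smooth positive radial $\psi_n\in S(c)$ with $J(\psi_n)<J(u)$ and $\psi_n\to u$ in every $H^m(\R^N)$;
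\item[(2)] for each $\delta>0$ there is $T_\delta<\infty$ such that no dissipative solution with $\varphi(0)\in S(c)$ and $J(\varphi(0))=J(u)-\delta$ stays in $\T$ throughout $[0,T_\delta]$.
\end{itemize}
\end{thm}

Part i) applies to any notion of solution that conserves the mass and does not increase the energy. Part ii) applies to all dissipative solutions starting from $\psi_n$, so the instability is not caused by a possible lack of uniqueness. When the slope of $M$ is negative, generalized solutions can be avoided altogether.

\begin{thm}\label{smooth}
Assume that $N\ge1$, $1<p<p^*$ and $M'(\omega)<0$. For every integer $m>\frac N2$ there exist $\nu>0$ and a radial, nowhere vanishing, classical solution $\varphi\in C^\infty((-\infty,0],H^{m+2})$ of \eqref{eq} such that
$$\varphi(0)\notin\Orb_\omega,\qquad\|\varphi(t)-e^{i\omega t}u_\omega\|_{H^{m+2}}\le Ce^{\nu t}\quad\mbox{for }t\le0 .$$
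\end{thm}

The time translates of this solution start arbitrarily close to $\Orb_\omega$ and reach a fixed distance from it. The two theorems settle the conjecture of \cite{JLW}.

\begin{cor}\label{conj}
In the setting of Lemma \ref{known} (3), for every $c>c_0$ the local minimizer $v_c$ is orbitally stable and the mountain pass solution $w_c$ is orbitally unstable. For all $c$ outside a countable set, Theorem \ref{smooth} applies to $w_c$.
\end{cor}

\begin{remark}
If $N\ge2$ and $p\ge3+\frac4N$, then $M'<0$ by \cite[Proposition A.1]{WLT}, so Theorem \ref{smooth} applies at every frequency. If $2\le N\le6$ and $p>1+\frac4N$, then $M$ decreases near $\omega=0$ by \cite[Theorem 1.3]{GRN}. Our theorems then give the instability at small frequencies conjectured in \cite{GRN}.
\end{remark}

\begin{remark}
We do not know whether dissipative solutions are unique or conserve the energy. At the isolated frequencies where (c) fails and $M'=0$, our conclusion for a regular solution starting from $\psi_n$ is the one of \cite{GSS}: in finite time it leaves $\T$ or it ceases to be regular. We do not determine the number of zeros of $M'$.
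\end{remark}

Let us describe the proofs. The lack of differentiability comes from the term $\|\nabla\rho\|_2^2$. We never expand it in $\varphi$. Instead we keep the perturbation of the density as part of the norm, and we obtain a coercivity estimate on a full $L^2$-neighborhood of the orbit. The same norm controls the remainder in the expansion of $Q_\xi$, because \eqref{Q} contains no second derivative of $\varphi$.

This suggests a Lyapunov functional of the form $\int\xi\cdot j$. We choose fields $\xi_\omega$ whose flow moves $u_\omega^2$ along the branch of solutions, up to a correction which restores the mass, and we let $\omega$ depend on time. Functions that are linear in the momentum are the classical tool for the converse of the Lagrange--Dirichlet theorem in finite dimension, see \cite{Pa}, and a time dependent frequency is also used in \cite{Ma}.

The solution in Theorem \ref{smooth} is a series in powers of $e^{\nu t}$, as in the parameterization method \cite{CFL}. Truncated series of this type serve in \cite{DM} as approximate solutions, which are then corrected by means of the Cauchy theory. Here the full series converges, since each coefficient solves an elliptic system and so regains the two derivatives lost in the nonlinearity. We expand $\log\varphi$, which makes the nonlinearity analytic for every $p$.

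\subsection{Notations}
Integrals without limits are over $\R^N$ and $\|\cdot\|_r$ is the norm of $L^r(\R^N)$. The bracket $\langle f,g\rangle=\re\int f\bar g$ also denotes the associated dualities. When $N=1$, radial means even. We fix $\chi\in C_c^\infty(B_2)$, radial, with $0\le\chi\le1$ and $\chi=1$ on $B_1$. With $q:=2+\frac2N$ we shall use the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\|f\|_q^q\le C\|f\|_1^{2/N}\|\nabla f\|_2^2,\qquad\|f\|_q^q\le C\|f\|_2^{2/N}\|f\|_{H^1}^2 .
\end{equation}

\section{The branch of positive solutions}\label{s2}

In this section $1<p<p^*$. We fix $\omega_0>0$ and denote by $\Omega$ a compact interval centered at $\omega_0$, which we shrink when needed. Constants are uniform for $\omega\in\Omega$, and $L_\pm$ are the operators at $u_\omega$.

Let $K(s)$ be the solution of $K''+\frac{N-1}sK'=K$ with $K(s)\sim s^{-(N-1)/2}e^{-s}$ at infinity. It satisfies $(\log K)'=-1+O(s^{-1})$ and $(\log K)^{(n)}=O(s^{-n})$ for $n\ge2$. The following lemma is essentially \cite[Theorem 1.1]{WLT}. A short proof by ordinary differential equations, which includes $N=1$, is given in the Appendix.

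\begin{lem}\label{branch}
The map $(\omega,x)\mapsto u_\omega(x)$ is smooth and $M$ is real analytic. For $\omega\in\Omega$ and $r=|x|$ large,
$$u_\omega(r)=K(\sqrt\omega\,r)\,e^{Y(\omega,\sqrt\omega\,r)},$$
where, with $\gamma:=\min\{2,p-1\}$, the function $Y(\omega,s)$ satisfies
$$|\partial_\omega^lY|\le C_l,\qquad|\partial_\omega^l\partial_s^nY|\le C_{l,n}e^{-\gamma s}\qquad(l\ge0,\ n\ge1).$$
\end{lem}

In particular $\omega\mapsto u_\omega$ is smooth with values in every $H^m$, the field $\nabla\log u_\omega$ is bounded together with all its derivatives, and $|\nabla\log u_\omega|\to\sqrt\omega$ at infinity. Differentiating in $\omega$ we get
\begin{equation}\label{dom}
L_+\partial_\omega u_\omega=-u_\omega,\qquad\frac d{d\omega}I_\omega(u_\omega)=\frac12M(\omega).
\end{equation}

By cutting off the first eigenfunction of $L_+$ at $\omega_0$, we fix a radial $z\in C_c^\infty$, $z\ge0$, such that
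\begin{equation}\label{z}
\langle L_+z,z\rangle<0\quad\mbox{and}\quad\langle u_\omega,z\rangle>0\qquad\mbox{for }\omega\in\Omega .
\end{equation}
We put
$$\kappa_\omega:=\frac{M'(\omega)}{2\langle u_\omega,z\rangle},\qquad\zeta_\omega:=2\omega(\partial_\omega u_\omega-\kappa_\omega z).$$
From \eqref{dom} we obtain
\begin{equation}\label{zeta}
\langle u_\omega,\zeta_\omega\rangle=0,\qquad L_+\zeta_\omega=-2\omega(u_\omega+\kappa_\omega L_+z),
\end{equation}
and therefore
\begin{equation}\label{neg}
\langle L_+\zeta_\omega,\zeta_\omega\rangle=4\omega^2\Big(\frac12M'(\omega)+\kappa_\omega^2\langle L_+z,z\rangle\Big).
\end{equation}
We now realize $\zeta_\omega$ by a transport of the density. Thanks to the factor $2\omega$, the unbounded part of the field does not depend on $\omega$.

\begin{lem}\label{field}
There are vector fields $\xi_\omega$, smooth in $(\omega,x)$, such that
$$A_{\xi_\omega}u_\omega=\zeta_\omega,\qquad\|\xi_\omega-x\|_{W^{2,\infty}}+\|\partial_\omega\xi_\omega\|_\infty\le C .$$
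\end{lem}

\begin{proof}
We drop the index $\omega$. Let $g:=2u^{-1}(\zeta-x\cdot\nabla u)-N$ and
$$\xi(x):=x+\frac x{u(x)^2}\int_0^1(u^2g)(\tau x)\,\tau^{N-1}d\tau=:x+\beta(r)\frac xr .$$
This field is smooth and $\dv(u^2\xi)=\dv(xu^2)+u^2g=2u\zeta$, which means that $A_\xi u=\zeta$.

It remains to estimate $\beta$ for large $r$. By \eqref{zeta} we have $\int u^2g=0$. Hence, with $\Lambda:=-\partial_r\log(r^{N-1}u^2)$,
\begin{equation}\label{beta}
\beta(r)=-\int_0^\infty\exp\Big(-\int_r^{r+\tau}\Lambda\Big)g(r+\tau)\,d\tau,\qquad\beta'=\Lambda\beta+g .
\end{equation}
The operator $2\omega\partial_\omega-r\partial_r$ annihilates functions of $\sqrt\omega\,r$. Thus for large $r$,
$$g=2(2\omega\partial_\omega-r\partial_r)\log u-N=4\omega(\partial_\omega Y)(\omega,\sqrt\omega\,r)-N .$$
By Lemma \ref{branch}, for large $r$ the functions $g$ and $\Lambda$ are bounded together with their first derivatives in $r$ and $\omega$, and $\Lambda\ge\sqrt{\omega_0}$. The first formula in \eqref{beta} now bounds $\beta$ and $\partial_\omega\beta$. The second one then bounds $\beta'$ and $\beta''$.
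\end{proof}

\section{Perturbation of the flow}\label{s3}

In Sections \ref{s3}--\ref{s5} we assume that $p<3+\frac4N$, that is $p+1<2q$. Then $|\varphi|^{p+1}\le\eps\rho^q+C_\eps\rho$ for any $\eps>0$. By \eqref{GN}, upper bounds on $\|\varphi\|_2$ and $J(\varphi)$ give bounds on $\|\varphi\|_{H^1}$, $\|\nabla\rho\|_2$ and $\|\varphi\|_{2q}$.

To construct solutions we add a higher order term to the energy, as is done for stationary problems in \cite{JLW,LLW}. We fix an integer $\ell$ with $2\ell>\frac N2+2$ and set, for $\mu\in(0,1]$,
$$J_\mu(\varphi):=J(\varphi)+\frac\mu2\|\Delta^\ell\varphi\|_2^2 .$$

\begin{proof}[Proof of Proposition \ref{exist}]
Truncating the modulus, cutting off and mollifying, one sees that $C_c^\infty$ is dense in $\X$. So we can choose $\varphi_0^\mu\in C_c^\infty$ with $\varphi_0^\mu\to\varphi_0$ in $\X$ and $J_\mu(\varphi_0^\mu)\to J(\varphi_0)$ as $\mu\to0$.

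\emph{Step 1: the perturbed equation.} For fixed $\mu$ we solve
\begin{equation}\label{eqmu}
i\partial_t\varphi=\mu\Delta^{2\ell}\varphi+J'(\varphi),\qquad\varphi(0)=\varphi_0^\mu .
\end{equation}
Projecting the equation and the datum on the Fourier modes of size at most $n$, we get an ordinary differential equation which conserves the mass and $J_\mu$. Its solutions are global and bounded in $H^{2\ell}$, with time derivatives bounded in $H^{-2\ell}$, uniformly in $n$. A subsequence converges, weakly in $H^{2\ell}$ at each time and strongly in $C_{loc}([0,\infty),H_{loc}^{2\ell-1})$, to a solution $\varphi_\mu$ of \eqref{eqmu}.

Pairing \eqref{eqmu} with $i\varphi_\mu$ shows that $\varphi_\mu$ conserves the mass. So at each time the convergence is strong in $L^2$, hence in $L^{p+1}$, and
\begin{equation}\label{Emu}
J_\mu(\varphi_\mu(t))\le J_\mu(\varphi_0^\mu).
\end{equation}
Since $A_\xi$ is skew-symmetric, we also have
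\begin{align}
\frac d{dt}\int b\rho_\mu&=2\int j_\mu\cdot\nabla b+2\mu\langle\Delta^\ell\varphi_\mu,i[\Delta^\ell,b]\varphi_\mu\rangle,\label{m1}\\
\frac d{dt}\int\xi\cdot j_\mu&=2Q_\xi(\varphi_\mu)+2\mu\langle\Delta^\ell\varphi_\mu,[\Delta^\ell,A_\xi]\varphi_\mu\rangle.\label{m2}
\end{align}
These identities are justified by mollifying \eqref{eqmu} in $x$, because $J'(\varphi_\mu)\in L^\infty_tL^2_x$ and the commutators have order at most $2\ell$.

By \eqref{Emu}, $\mu\|\varphi_\mu\|_{H^{2\ell}}^2$ is bounded, and by interpolation $\mu\|\varphi_\mu\|_{H^{2\ell-1}}\|\varphi_\mu\|_{H^{2\ell}}\to0$ as $\mu\to0$, uniformly in $t$. So the last term in \eqref{m1} tends to $0$. The principal part of $[\Delta^\ell,A_\xi]$ is $2\ell\,\partial_k\xi_l\,\partial_k\partial_l\Delta^{\ell-1}$, so the modulus of the last term in \eqref{m2} is at most $C(N)\|\nabla\xi\|_\infty\,\mu\|\Delta^\ell\varphi_\mu\|_2^2+o(1)$.

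\emph{Step 2: the limit $\mu\to0$.} The functions $\varphi_\mu$ are bounded in $H^1$, and $\partial_t\varphi_\mu$ is bounded in a Sobolev space of negative order. Taking $b=\chi(\cdot/R)$, $R\ge1$, in \eqref{m1} gives
$$\int_{|x|>2R}\rho_\mu(t)\le\int_{|x|>R}\rho_\mu(0)+\frac{Ct}R .$$
By Ascoli's theorem, $\varphi_\mu\to\varphi$ in $C_{loc}([0,\infty),L^2)$ along a sequence $\mu\to0$. At each time the convergence also holds in $L^4\cap L^{p+1}$, while $\nabla\varphi_\mu\rightharpoonup\nabla\varphi$ and $\nabla\rho_\mu\rightharpoonup\nabla\rho$ in $L^2$. This gives the conservation of mass and \eqref{d2}. Now set
$$D_\mu(t):=\frac12\|\nabla(\varphi_\mu-\varphi)\|_2^2+\frac14\|\nabla(\rho_\mu-\rho)\|_2^2+\frac\mu2\|\Delta^\ell\varphi_\mu\|_2^2 .$$
For each $t$ we have $J_\mu(\varphi_\mu)=J(\varphi)+D_\mu+o(1)$, so \eqref{Emu} yields $0\le\limsup D_\mu(t)\le D(t)$. In $\langle J'(\varphi_\mu),\phi\rangle$ and in $Q_\xi(\varphi_\mu)$, only the products of two gradients may fail to converge. Therefore
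\begin{align*}
|\langle J'(\varphi_\mu)-J'(\varphi),\phi\rangle|&\le C(N)\|\phi\|_\infty D_\mu+o(1),\\
|Q_\xi(\varphi_\mu)-Q_\xi(\varphi)|&\le C(N)\|\nabla\xi\|_\infty D_\mu+o(1).
\end{align*}
All these quantities are bounded uniformly in $t$ and $\mu$. We integrate \eqref{eqmu} and \eqref{m2} over an arbitrary time interval and apply Fatou's lemma. This gives \eqref{d1} and \eqref{d3} with a constant $C_*(N)$.
\end{proof}

\section{Geometry near a standing wave}\label{s4}

We keep the notation of Theorem \ref{main} and decrease $\eps_0$ when needed. The frequency and the center of a function in $\T$ will be read from its density alone, so that their evolution is governed by the exact identity \eqref{d2}. We use the compactly supported functions
$$b_{0,\omega}:=u_\omega^{-1}L_+z,\qquad b_{k,\omega}:=x_k\chi(x)\quad(1\le k\le N).$$

\begin{lem}\label{mod}
Every $\varphi\in\T$ can be written as $\varphi=e^{i\theta}(u_\omega+w)(\cdot-y)$ with $w=w_1+iw_2$, in such a way that $\eta:=|u_\omega+w|^2-u_\omega^2=2u_\omega w_1+|w|^2$ satisfies
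\begin{equation}\label{orth}
\int\eta\,b_{k,\omega}=0\quad(0\le k\le N),\qquad\langle w_2,u_\omega\rangle=0,
\end{equation}
and $|\omega-\omega_0|+\|w\|_2\le C\dist_{L^2}(\varphi,\Orb)$. Along a dissipative solution which stays in $\T$, the parameters $\omega$ and $y$ are of class $C^1$ and
\begin{equation}\label{dot}
|\dot\omega|+|\dot y|+\|j\|_1\le C\|w\|_{H^1}.
\end{equation}
\end{lem}

\begin{proof}
The map $\Theta=(\Theta_0,\dots,\Theta_N)$ given by
$$\Theta_k(\omega,y,\rho):=\int\rho\,b_{k,\omega}(\cdot-y)-\int u_\omega^2\,b_{k,\omega}$$
is smooth on $\Omega\times\R^N\times L^1$ and vanishes at $(\omega_0,0,u^2)$. By parity its Jacobian matrix in $(\omega,y)$ is diagonal at this point. By \eqref{dom} the entries are $2\langle u,z\rangle>0$ and $\int x_k\chi\,\partial_k(u^2)<0$. The implicit function theorem gives locally unique Lipschitz functions $\omega(\rho)$, $y(\rho)$ for $\rho$ near $u^2$ in $L^1$. We extend them to $\T$ by translation. This is consistent, since two translates of $u^2$ that are close in $L^1$ have close centers. We then choose $\theta$ so as to minimize $\|w\|_2$, which gives the last condition in \eqref{orth} and the bound on $\|w\|_2$.

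Along a dissipative solution, $\varphi$ is continuous in $L^2$ and bounded in $H^1$, so $j$ is weakly continuous. By \eqref{d2}, $\Theta(\omega,y,\rho(t))$ is then of class $C^1$, with $|\partial_t\Theta|\le C\|j\|_1$. Hence $\omega$ and $y$ are $C^1$ and $|\dot\omega|+|\dot y|\le C\|j\|_1$. Finally $j(\cdot+y)=\im(u_\omega\nabla w+\bar w\nabla u_\omega+\bar w\nabla w)$, which gives \eqref{dot}.
\end{proof}

We measure the perturbation by
$$[w]^2:=\|w\|_{H^1}^2+\|\nabla\eta\|_2^2 .$$
On $\T$ we may assume $\|w\|_2\le1$, but $[w]$ need not be small. We have $\|\eta\|_1\le C\|w\|_2$, and thus $\|\eta\|_2\le C[w]$ by Nash's inequality. Since $|w|^{2q}\le C(|\eta|^q+|w|^q)$, \eqref{GN} gives
\begin{equation}\label{high}
\|w\|_{2q}^{2q}\le C\|w\|_2^{2/N}[w]^2 .
\end{equation}
Let
$$F(w):=\frac{|u_\omega+w|^{p+1}-u_\omega^{p+1}}{p+1}-u_\omega^pw_1-\frac12u_\omega^{p-1}(pw_1^2+w_2^2).$$
The function $|\cdot|^{p+1}$ is $C^2$ on $\C$ and $p+1<2q$, so $|F(w)|\le\eps|w|^2+C_\eps|w|^{2q}$ for every $\eps>0$. By \eqref{high},
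\begin{equation}\label{rem}
\|F(w)\|_1\le\big(\eps+C_\eps\|w\|_2^{2/N}\big)[w]^2 .
\end{equation}

\begin{lem}\label{coer}
There is $a_0>0$ such that $I_\omega(u_\omega+w)-I_\omega(u_\omega)\ge a_0[w]^2$ for all $\varphi\in\T$.
\end{lem}

\begin{proof}
Using \eqref{P} we find the exact identity
\begin{equation}\label{exact}
I_\omega(u_\omega+w)-I_\omega(u_\omega)=\frac12\|\nabla w\|_2^2+\frac\omega2\|w\|_2^2+\frac14\|\nabla\eta\|_2^2-V_\omega(w)-\int F(w),
\end{equation}
where $V_\omega(w):=\frac12\int\big(\Delta(u_\omega^2)|w|^2+u_\omega^{p-1}(pw_1^2+w_2^2)\big)$.

Suppose that the lemma fails for all $a_0$ and $\eps_0$. Then there are $\omega_n\to\omega_0$ and $w^n\ne0$ satisfying \eqref{orth}, with $\|w^n\|_2\to0$, for which \eqref{exact} is at most $[w^n]^2/n$. Along a subsequence, $w^n/[w^n]\rightharpoonup f=f_1+if_2$ in $H^1$. Since $|w^n|^2/[w^n]\to0$ in $L^1$, the functions $\eta^n/[w^n]$ converge to $2uf_1$ in $L^1_{loc}$, and their gradients converge weakly in $L^2$. Passing to the limit in \eqref{orth} we obtain
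\begin{equation}\label{orth2}
\langle f_1,L_+z\rangle=0,\qquad\langle f_1,x_k\chi u\rangle=0\quad(1\le k\le N),\qquad\langle f_2,u\rangle=0 .
\end{equation}

We divide \eqref{exact} by $[w^n]^2$. The last term tends to $0$ by \eqref{rem}. The term $V$ tends to $V_{\omega_0}(f)$, because its coefficients vanish at infinity. The sum of the first three terms stays above a positive constant. Hence $V_{\omega_0}(f)>0$ and $f\ne0$. Moreover, by weak lower semicontinuity,
$$\langle L_+f_1,f_1\rangle+\langle L_-f_2,f_2\rangle\le0 .$$
The form of $L_+$ is non-negative on $\{L_+z\}^\perp$, since otherwise it would be negative on a plane containing $z$. So both terms vanish. Then $f_2\in\ker L_-$, and $f_2=0$ by \eqref{orth2}. Also $f_1$ minimizes the form of $L_+$ on $\{L_+z\}^\perp$, so $L_+f_1=\alpha L_+z$ for some $\alpha\in\R$. Pairing with $z$ gives $\alpha=0$. Thus $f_1$ is a combination of the $\partial_ku$, and $f_1=0$ by \eqref{orth2}. This contradicts $f\ne0$.
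\end{proof}

We introduce the function
$$U(\omega):=\frac12\int_{\omega_0}^\omega(M(\tau)-c)\,d\tau .$$
By \eqref{dom}, $U(\omega)=I_\omega(u_\omega)-\frac\omega2c-J(u)$. Lemma \ref{coer} therefore reads
\begin{equation}\label{key}
J(\varphi)-J(u)+\frac\omega2\big(\|\varphi\|_2^2-c\big)\ge U(\omega)+a_0[w]^2\qquad\mbox{for }\varphi\in\T .
\end{equation}
Thus $U$ plays the role of a potential energy. The next lemma shows that $Q_\xi$ measures its derivative. For $R\ge1$ we put $\xi_\omega^R:=\chi(\cdot/R)\xi_\omega$. By Lemma \ref{field} and the exponential decay of $u_\omega$,
\begin{equation}\label{xiR}
\|\nabla\xi_\omega^R\|_{W^{1,\infty}}+\|\partial_\omega\xi_\omega^R\|_\infty\le C,\qquad e_R:=\sup_{\omega\in\Omega}\|A_{\xi_\omega^R}u_\omega-\zeta_\omega\|_{H^1}\to0
\end{equation}
as $R\to\infty$, with $C$ independent of $R$.

\begin{lem}\label{force}
There is $C$ such that for all $\varphi\in\T\cap S(c)$ and $R\ge1$,
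$$\big|Q_{\xi_\omega^R}(u_\omega+w)-2\omega U'(\omega)\big|\le C\big([w]^2+e_R^2\big).$$
\end{lem}

\begin{proof}
Write $\xi=\xi_\omega^R$. In \eqref{Q} we insert $u_\omega+w$ for $\varphi$ and $u_\omega^2+\eta$ for $\rho$. By \eqref{xiR}, the terms that are quadratic in $\nabla w$ or in $(\eta,\nabla\eta)$ are $O([w]^2)$. So is the nonlinear part of the power term, by \eqref{rem}. The terms that are linear in $(\eta,\nabla\eta)$ have bounded coefficients. Since $\||w|^2\|_{W^{1,1}}\le C[w]^2$, we may replace $\eta$ in them by $2u_\omega w_1$. We obtain
$$Q_\xi(u_\omega+w)=Q_\xi(u_\omega)+\Gamma(w_1)+O([w]^2),$$
where $\Gamma$ is a continuous linear form on $H^1$ and $\Gamma(f)=\frac d{d\tau}Q_\xi(u_\omega+\tau f)|_{\tau=0}$ for real $f\in C_c^\infty$.

On smooth functions $Q_\xi(\psi)=\langle I_\omega'(\psi),A_\xi\psi\rangle$, and $I_\omega'(u_\omega)=0$. Hence $Q_\xi(u_\omega)=0$ and $\Gamma(f)=\langle L_+f,A_\xi u_\omega\rangle$. By \eqref{xiR} and \eqref{zeta},
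$$\Gamma(w_1)=-2\omega\langle w_1,u_\omega\rangle-2\omega\kappa_\omega\langle w_1,L_+z\rangle+O(e_R[w]).$$
The constraint $\|u_\omega+w\|_2^2=c$ and \eqref{orth} give
$$\langle w_1,u_\omega\rangle=-U'(\omega)-\frac12\|w\|_2^2,\qquad\langle w_1,L_+z\rangle=-\frac12\int b_{0,\omega}|w|^2,$$
and the lemma follows.
\end{proof}

\section{Stability and instability}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
The function $M$ is analytic, and it is not constant by Lemma \ref{known} (2). So we may assume that $U''=\frac12M'$ has no zero in $\Omega\setminus\{\omega_0\}$. Recall that $U(\omega_0)=U'(\omega_0)=0$.
\smallskip

\emph{Proof of i).} Here $U>0$ on $\Omega\setminus\{\omega_0\}$, and the first claim follows from \eqref{key}. We may assume $\eps<\eps_0/2$. At the points of the curve that lie in $\T$, \eqref{key} gives $U(\omega)+a_0[w]^2\le C\delta$. For small $\delta$ these points therefore satisfy
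$$d_\X(\varphi,\Orb)\le2[w]+C|\omega-\omega_0|<\eps .$$
So along the curve the continuous function $\dist_{L^2}(\cdot,\Orb)$ takes no value in $[\eps,\eps_0)$. Hence the whole curve lies in $\T$, and the estimate holds at all its points.
\smallskip

\emph{Proof of ii) (1).} Now $U''<0$, and thus $U<0$, on at least one side of $\omega_0$. By \eqref{z}, for $\omega$ near $\omega_0$ there is $\tau=\tau(\omega)$, tending to $0$ as $\omega\to\omega_0$, such that $\psi_\omega:=u_\omega+\tau z\in S(c)$. This function is positive and, again by \eqref{z},
$$I_\omega(\psi_\omega)=I_\omega(u_\omega)+\frac{\tau^2}2\big(\langle L_+z,z\rangle+o(1)\big)\le I_\omega(u_\omega).$$
Hence $J(\psi_\omega)-J(u)\le U(\omega)$. We let $\omega\to\omega_0$ from a side where $U<0$.
\smallskip

\emph{Proof of ii) (2).} Let $\varphi$ be a dissipative solution as in the statement, and suppose that it stays in $\T$ on $[0,T]$. Since $J(\varphi(t))=J(u)-\delta-D(t)$, \eqref{key} gives
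\begin{equation}\label{budget}
\delta+D(t)+a_0[w(t)]^2\le-U(\omega(t)).
\end{equation}
In particular $\omega(t)\ne\omega_0$, so $\omega(t)$ stays on one side of $\omega_0$. There $U'$ is monotone and has a fixed sign, and
\begin{equation}\label{UU}
|U(\omega)|\le|\omega-\omega_0|\,|U'(\omega)|\le C\eps_0|U'(\omega)| .
\end{equation}
We choose $R=R(\delta)\ge1$ with $e_R^2\le\delta$ and define
$$\mathcal A(t):=\int\xi_{\omega(t)}^R(x-y(t))\cdot j(t,x)\,dx .$$
By \eqref{dot} and \eqref{budget}, $|\mathcal A|\le CR$.

The field in $\mathcal A$ is a $C^1$ function of $t$ with values in $C_c^2$. Freezing it on the intervals of a fine partition, we see that $\mathcal A$ is Lipschitz and that \eqref{d3} applies to it, with the additional term
$$\int\big(\dot\omega\,\partial_\omega\xi_\omega^R-\dot y\cdot\nabla\xi_\omega^R\big)(x-y)\cdot j\,dx .$$
By \eqref{dot} and \eqref{xiR}, this term is $O([w]^2)$ uniformly in $R$. With Lemma \ref{force}, \eqref{budget} and \eqref{UU} we get, for a.e. $t$,
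$$\big|\dot{\mathcal A}-4\omega U'(\omega)\big|\le C\big([w]^2+D+\delta\big)\le C|U(\omega)|\le C\eps_0|U'(\omega)| .$$
The constants do not depend on $\delta$ or $\eps_0$. We fix $\eps_0$ so small that the right-hand side is at most $\omega_0|U'(\omega)|$ and that $|\omega-\omega_0|\le\min\{1,\omega_0/2\}$. Then $\dot{\mathcal A}$ has a fixed sign and
$$|\dot{\mathcal A}|\ge\omega_0|U'(\omega)|\ge\omega_0|U(\omega)|\ge\omega_0\delta .$$
Hence $T\le CR(\delta)/\delta$, which proves (2).
\smallskip

Finally, if (c) holds, then i) gives (a) and (b). If (c) fails, then (1) shows that (b) fails. By Proposition \ref{exist} there are global dissipative solutions starting from the $\psi_n$. They leave $\T$ by (2), so (a) fails as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
By the maximum principle and Lemma \ref{known} (1), both $v_c$ and $w_c$ belong to the branch $\{u_\omega\}$. Since $v_c$ is a local minimizer, Theorem \ref{main} ii) (1) shows that (c) holds at its frequency. So $v_c$ is stable.

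For $w_c$ we recall its construction in \cite[Lemmas 3.1, 3.5, Proposition 3.1, Theorem 4.1]{JLW}. It is a strong limit of critical points of regularized functionals, which are larger than $J$ and whose mountain pass levels converge to $J(w_c)$. Each of these critical points is a strong limit of points lying on the Schwarz symmetrizations of almost optimal paths. The symmetrized paths are continuous in $L^2$. They start at a point where $J\le k_0/8$, while $J(w_c)\ge k_0/4$, for a constant $k_0>0$.

Consequently, for every $\delta>0$ there is an $L^2$-continuous curve in $S(c)\cap\{J\le J(w_c)+\delta\}$ which passes within $L^2$-distance $\delta$ of $w_c$ and contains a point where $J<J(w_c)$. If (c) held at the frequency of $w_c$, then by Theorem \ref{main} i) this curve would lie in $\T$ for small $\delta$, and we would have $J\ge J(w_c)$ along it. Hence (c) fails and $w_c$ is unstable.

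The critical values of $M$ form a countable set. If $c$ is not one of them, the failure of (c) means that $M'<0$ at the frequency of $w_c$.
\end{proof}

\section{Classical unstable solutions}\label{s6}

In this section $1<p<p^*$, $u=u_\omega$, $M'(\omega)<0$, and all functions are radial. The linearization of \eqref{eq} at the standing wave is the real-linear operator
$$\mathcal L(W_1+iW_2):=L_-W_2-iL_+W_1,\qquad\mathcal L:H^2\to L^2 .$$
Let $\Sigma$ be the set of its positive eigenvalues. The first lemma follows a classical argument.

\begin{lem}\label{eig}
The set $\Sigma$ is not empty.
\end{lem}

\begin{proof}
On $\{u\}^\perp$ the operator $L_-$ has a bounded positive inverse. We minimize $\langle L_+f,f\rangle$ over the real $f\in H^1$ with $f\perp u$ and $\langle L_-^{-1}f,f\rangle=1$. Such functions satisfy $\|f\|_2^2\le\langle L_-f,f\rangle^{1/2}\le C\|f\|_{H^1}$, while $\langle L_+f,f\rangle\ge\|\nabla f\|_2^2-C\|f\|_2^2$. So the infimum is finite and minimizing sequences are bounded in $H^1$. By \eqref{zeta} and \eqref{neg} the infimum is negative, say $-\nu^2$ with $\nu>0$.

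Both quadratic forms are weakly lower semicontinuous. A weak limit $f$ of a minimizing sequence thus satisfies $\langle L_+f,f\rangle\le-\nu^2$ and $\langle L_-^{-1}f,f\rangle\le1$, so it is a minimizer. Hence $L_+f+\nu^2L_-^{-1}f\in\R u$, and $W=f-i\nu^{-1}L_+f$ belongs to $H^2$ and solves $\mathcal LW=\nu W$.
\end{proof}

We look for a solution of the form $\varphi=e^{i\omega t}u\,e^{v}$ with $v=v_1+iv_2$. Using \eqref{P}, equation \eqref{eq} becomes
\begin{equation}\label{eqv}
\partial_tv=\mathcal Mv+\mathcal R(v),
\end{equation}
where $\mathcal Mv:=u^{-1}\mathcal L(uv)$ and, with $E(\tau):=e^\tau-1-\tau$,
$$\mathcal R(v):=i\Big(\sum_k(\partial_kv)^2+\Delta\big(u^2E(2v_1)\big)+u^{p-1}E\big((p-1)v_1\big)\Big).$$
By Lemma \ref{branch}, the coefficients of $\mathcal M$ and $\mathcal R$ are bounded with all their derivatives.

\begin{lem}\label{res}
The set $\Sigma$ is bounded, and each of its elements is an eigenvalue of $\mathcal M$ on $H^{m+2}$. If $\lambda>0$ and $\lambda\notin\Sigma$, then $\lambda-\mathcal M:H^{m+2}\to H^m$ is an isomorphism. The norm of its inverse stays bounded as $\lambda\to\infty$.
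\end{lem}

\begin{proof}
Let $\sigma:=\sqrt{1+2u^2}$ and $B:=-\dv(\sigma\nabla)+\omega$. The change of unknown $W\mapsto\sigma W_1+iW_2$ transforms each of $\mathcal L$ and $\mathcal M$ into an operator $-iB+P$, where $P$ is real-linear and of first order, with coefficients bounded together with all their derivatives. In the case of $\mathcal L$ the coefficients of $P$ vanish at infinity. Since $B$ is self-adjoint, $\lambda-\mathcal L$ is therefore Fredholm of index zero for all $\lambda>0$.

By the spectral theorem and elliptic regularity, for $\lambda\ge1$,
$$\|(\lambda+iB)^{-1}f\|_{H^{m+2}}+\lambda^{1/2}\|(\lambda+iB)^{-1}f\|_{H^{m+1}}\le C\|f\|_{H^m}.$$
A Neumann series then shows that for large $\lambda$ the operator $\lambda-\mathcal M$ is invertible, with a uniform bound on the inverse. The remaining assertions follow from these two facts and the next claim.
\smallskip

\emph{Claim. If $\lambda>0$, $f\in H^m$ and $W\in H^2$ solves $(\lambda-\mathcal L)W=uf$, then $W/u\in H^{m+2}$.}
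\smallskip

Let $\mathcal L_0:=-i(-\Delta+\omega)$. The inverse of $\lambda-\mathcal L_0=i(-\Delta+\omega-i\lambda)$ is the convolution with an integrable kernel $G$, which decays at the exponential rate $\re\sqrt{\omega-i\lambda}>\sqrt\omega$. So $e^{a|x|}G\in L^1$ for some $a>\sqrt\omega$. Since $|\nabla\log u|\to\sqrt\omega$, we have $u(y)/u(x)\le Ce^{a|x-y|}$. Young's inequality and elliptic regularity show that $(\lambda-\mathcal L_0)^{-1}$ maps $u^\theta L^2$ into $u^\theta H^2$ for every $\theta\in[0,1]$.

The coefficients of $\mathcal L-\mathcal L_0$ are $O(u^\gamma)$, and
$$W=(\lambda-\mathcal L_0)^{-1}\big(uf+(\mathcal L-\mathcal L_0)W\big).$$
Hence $W\in u^\theta H^2$ implies $W\in u^{\min\{1,\theta+\gamma\}}H^2$. Starting from $\theta=0$, we reach $W/u\in H^2$ in finitely many steps. As $(\lambda-\mathcal M)(W/u)=f$ and $\mathcal M$ is elliptic, the claim follows.
\end{proof}

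\begin{proof}[Proof of Theorem \ref{smooth}]
Choose $\nu\in\Sigma$ with $2\nu>\sup\Sigma$, and $e\in H^{m+2}$ of norm one with $\mathcal Me=\nu e$. Note that $\re e\ne0$, since $\nu u\im e=-L_+(u\re e)$. By Lemma \ref{res},
\begin{equation}\label{unif}
\sup_{n\ge2}\|(n\nu-\mathcal M)^{-1}\|_{H^m\to H^{m+2}}<\infty .
\end{equation}
For $k\ge m$ let $\mathcal B^k$ be the space of series $v=\sum_{n\ge1}e^{n\nu t}v^{(n)}$ with finite norm $\sum_n\|v^{(n)}\|_{H^k}$. It is a Banach algebra, because $H^k$ is one. Therefore $\mathcal R$ maps $\mathcal B^{m+2}$ into $\mathcal B^m$, the series $\mathcal R(v)$ has no term of index $n=1$, and on the unit ball
$$\|\mathcal R(v)-\mathcal R(\tilde v)\|_{\mathcal B^m}\le C\big(\|v\|_{\mathcal B^{m+2}}+\|\tilde v\|_{\mathcal B^{m+2}}\big)\|v-\tilde v\|_{\mathcal B^{m+2}} .$$
By \eqref{unif}, for small $\eps>0$ the map
$$v\longmapsto\eps\,e^{\nu t}e+\sum_{n\ge2}e^{n\nu t}(n\nu-\mathcal M)^{-1}\mathcal R(v)^{(n)}$$
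is a contraction of the closed ball of radius $2\eps$ in $\mathcal B^{m+2}$. Its fixed point $v$ can be differentiated term by term for $t<0$. So $v\in C^\infty((-\infty,0),H^{m+2})$, it solves \eqref{eqv}, and $v=\eps e^{\nu t}e+O(e^{2\nu t})$.

The function $\varphi=e^{i\omega t}ue^v$ is then a classical solution of \eqref{eq} with the stated decay. For $t_0$ sufficiently negative we have $v_1(t_0)\ne0$. So $|\varphi(t_0)|$ is radial and different from $u$, and $\varphi(t_0)\notin\Orb_\omega$. The solution $e^{-i\omega t_0}\varphi(\cdot+t_0)$ has all the required properties.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{branch}]
For $f(s)=u(s/\sqrt\omega)$, the radial form of \eqref{P} is
\begin{equation}\label{ode}
f''+\frac{N-1}sf'-f=-f\,\mathcal N,\qquad\mathcal N:=\frac{2f^2+2(f')^2+\omega^{-1}f^{p-1}}{1+2f^2}.
\end{equation}
Let $f_0$ be the solution that corresponds to $u_{\omega_0}$. A function $f=Kh$ solves \eqref{ode} for large $s$ if
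\begin{equation}\label{int}
h(s)=\alpha-\int_s^\infty\!\!\int_\tau^\infty\frac{t^{N-1}K(t)^2}{\tau^{N-1}K(\tau)^2}\,(h\,\mathcal N)(t)\,dt\,d\tau .
\end{equation}
The kernel is bounded by $Ce^{-2(t-\tau)}$.

Along $f_0$ the coefficient $\mathcal N$ decays exponentially. If we regard it as given, \eqref{int} is linear, and for $\alpha=1$ it has a bounded solution near infinity. The solutions of the linear equation \eqref{ode} which tend to zero form a line. Hence $f_0=Kh_0$, where $h_0$ solves \eqref{int} with some $\alpha_0>0$.

We return to the nonlinear equation and allow complex parameters with $|\alpha-\alpha_0|<\alpha_0/4$ and $|\omega-\omega_0|<\omega_0/2$. On the set
$$\{h\in C^1([s_0,\infty),\C):\ |h-\alpha_0|+|h'|\le\alpha_0/2\}$$
the power $f^{p-1}=K^{p-1}h^{p-1}$ is holomorphic in $h$. For large $s_0$, the function $\mathcal N$ and its derivatives with respect to $(h,h')$ are $O(e^{-\gamma s})$ there, and \eqref{int} defines a contraction. Its fixed point is holomorphic in $(\alpha,\omega)$ and satisfies $h'=O(e^{-\gamma s})$. By \eqref{ode} and induction, the same bound holds for all higher derivatives in $s$.

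On $[0,s_0]$, where $f_0>0$, the solution of \eqref{ode} with $f(0)=a$ and $f'(0)=0$ solves a Volterra equation. It is therefore holomorphic in $(a,\omega)$ near $(f_0(0),\omega_0)$. Matching $(f,f')$ at $s_0$ gives two equations for $(a,\alpha)$. If their Jacobian vanished at $f_0$, we would obtain a non-zero radial element of $\ker L_+$, contrary to Lemma \ref{known} (1). So $a$ and $\alpha$ are holomorphic functions of $\omega$ near $\omega_0$.

For real $\omega$ the matched solution is positive and decays exponentially, so by uniqueness it corresponds to $u_\omega$. Smoothness in $(\omega,x)$ follows from elliptic regularity, and $M(\omega)=\omega^{-N/2}\int f(|x|)^2dx$ is analytic. Finally we set $Y=\log h$. The bounds on its derivatives in $\omega$ follow from Cauchy's estimates.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFL} X. Cabr\'e, E. Fontich and R. de la Llave, \emph{The parameterization method for invariant manifolds I}, Indiana Univ. Math. J. 52 (2003), 283--328.

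\bibitem{CJS} M. Colin, L. Jeanjean and M. Squassina, \emph{Stability and instability results for standing waves of quasi-linear Schr\"odinger equations}, Nonlinearity 23 (2010), 1353--1385.

\bibitem{CO} M. Colin and M. Ohta, \emph{Instability of ground states for a quasilinear Schr\"odinger equation}, Differential Integral Equations 27 (2014), 613--624.

\bibitem{CP} A. Comech and D. Pelinovsky, \emph{Purely nonlinear instability of standing waves with minimal energy}, Comm. Pure Appl. Math. 56 (2003), 1565--1607.

\bibitem{DM} T. Duyckaerts and F. Merle, \emph{Dynamic of threshold solutions for energy-critical NLS}, Geom. Funct. Anal. 18 (2009), 1787--1840.

\bibitem{ELS} T. Eiter, R. Lasarzik and M. \'Sliwi\'nski, \emph{Existence and selection of solutions in the energy-variational framework with applications in fluid dynamics}, arXiv:2601.20455.

\bibitem{GRN} F. Genoud and S. Rota Nodari, \emph{Standing wave solutions of a quasilinear Schr\"odinger equation in the small frequency limit}, arXiv:2407.16179.

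\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry I}, J. Funct. Anal. 74 (1987), 160--197.

\bibitem{JLW} L. Jeanjean, T. Luo and Z.-Q. Wang, \emph{Multiple normalized solutions for quasi-linear Schr\"odinger equations}, J. Differential Equations 259 (2015), 3894--3928; arXiv:1403.2176.

\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 1}, Oxford University Press, 1996.

\bibitem{LLW} X.-Q. Liu, J.-Q. Liu and Z.-Q. Wang, \emph{Quasilinear elliptic equations via perturbation method}, Proc. Amer. Math. Soc. 141 (2013), 253--263.

\bibitem{Ma} M. Maeda, \emph{Stability of bound states of Hamiltonian PDEs in the degenerate cases}, J. Funct. Anal. 263 (2012), 511--528.

\bibitem{Oh} M. Ohta, \emph{Instability of bound states for abstract nonlinear Schr\"odinger equations}, J. Funct. Anal. 261 (2011), 90--110.

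\bibitem{Pa} V. P. Palamodov, \emph{Stability of equilibrium in a potential field}, Funct. Anal. Appl. 11 (1977), 277--289.

\bibitem{SS} J. Shatah and W. Strauss, \emph{Instability of nonlinear bound states}, Comm. Math. Phys. 100 (1985), 173--190.

\bibitem{We} M. I. Weinstein, \emph{Lyapunov stability of ground states of nonlinear dispersive evolution equations}, Comm. Pure Appl. Math. 39 (1986), 51--67.

\bibitem{WLT} C. Wu, Y. Liu and Y. Tang, \emph{Analytic branches and uniqueness of positive normalized solutions for quasilinear Schr\"odinger equations}, arXiv:2612.42981.

\end{thebibliography}

\end{document}
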